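# KPZ limits of ASEP with slow bonds: every strength, the critical density, and homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that weakly asymmetric exclusion with one bond of conductance $N^{-\beta}$ converges to the KPZ equation from near-stationary data, provided $\beta$ is sufficiently small. We prove convergence for every $\beta\in[0,1/2]$, which is the whole range in which the model is defined, and for all continuous initial heights with a linear upper bound. We allow $o(N^{1-\beta})$ slow bonds per macroscopic unit length, at arbitrary positions. This order is optimal: periodically placed slow bonds at the critical density give a KPZ equation with different coefficients. We also treat ergodic conductances and narrow wedge initial data.

## 1. Introduction

### 1.1 The model

Let $\gamma=N^{-1/2}$. An *environment* is a family of conductances $a_x=a_x^N\in[\gamma,1]$, $x\in\mathbb Z$. Its resistances are $m_x=1/a_x$.

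A *profile* is a function $H:\mathbb Z\to\mathbb R$ with spins $\sigma_x=H(x)-H(x-1)\in\{\pm1\}$, interpolated linearly. The flip $H\mapsto H^x$ exchanges $\sigma_x$ and $\sigma_{x+1}$ and changes only $H(x)$. With $S_xF(H)=F(H^x)-F(H)$, the process $H_t$ has generator

$$L=\frac{N^2}{2}\sum_x\Big(a_x+\gamma\,\frac{\sigma_x-\sigma_{x+1}}2\Big)S_x .$$

The restriction $a_x\ge\gamma$ is exactly what keeps the rates nonnegative. For a constant $\kappa\ge1$, which will be the mean resistance, put

$$u_t(y)=\gamma H_t(Ny)+\Big(\frac N2-\frac{\kappa^2}{24}\Big)t,\qquad G_t(y)=e^{u_t(y)} .$$

The model of [Y1] has $a_0=N^{-\beta}$ and $a_x=1$ otherwise, with occupation variables $-\sigma$. For $\kappa=1$, $G$ is the Gärtner transform of that paper, up to an interpolation factor $1+O(1/N)$.

The limits are described by the stochastic heat equation

$$\partial_t\mathcal Z=\frac1{2\kappa}\partial_y^2\mathcal Z+\sqrt\kappa\,\mathcal Z\xi, \tag{1.1}$$

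where $\xi$ is space-time white noise independent of the initial data. Write $\mathcal G[f]=\mathcal Z^{1/\kappa}$ when $\mathcal Z_0=f^\kappa$, and write $\mathcal Z^{\rm nw}$ for the solution started from $\delta_0$. Thus $\log\mathcal G[f]$ is the Cole–Hopf solution of

$$\partial_th=\tfrac1{2\kappa}\partial_y^2h+\tfrac12(\partial_yh)^2+\kappa^{-1/2}\xi .$$

The symbol $\Rightarrow$ denotes convergence in law, locally uniformly in all variables. All limits are continuous, so this is the same as convergence in the Skorokhod space used in [Y1].

### 1.2 Previous results

- For $a\equiv1$, convergence is due to Bertini and Giacomin [BG]. Amir, Corwin and Quastel [ACQ] treated the narrow wedge.
- For one slow bond with $\beta\le1/2$ and **stationary** data, Franco, Gonçalves and Simon [FGS] showed that limits of the density field are energy solutions of the stochastic Burgers equation. See [GP] for the uniqueness theory.
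- For **non-stationary** data, the best result I know is Yang's [Y1, Theorem 1.6]. It treats one slow bond with $\beta$ below a small unspecified constant, and data satisfying moment and Hölder bounds of all orders. Remarks 1.2 and 1.8 there describe, without full proofs, extensions to a small power of $N$ many slow bonds and to the narrow wedge, again for small $\beta$. That paper notes that its method does not reach $\beta\approx1/2$.

Corwin and Tsai [CT] treat a different inhomogeneity, which tends to zero with $N$. The later papers [Y3, Y4] concern speed-change drifts and open boundaries.

### 1.3 New results

Write $w\rightharpoonup\kappa$ if $N^{-1}\sum_xw_x\delta_{x/N}\to\kappa\,dy$ vaguely. Write $\bar w_I$ for the average of $w$ over an integer interval $I$.

**Definition.** An environment is *$\kappa$-admissible* if $m\rightharpoonup\kappa$ and the following holds. For all $R,\varepsilon>0$ there are $\delta\in(0,1]$ and, for large $N$, weights $\mu_x=\mu^N_x\in[1,\sqrt N]$ such that $\mu\rightharpoonup\kappa$ and

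$$\limsup_{N\to\infty}\sum_{|b|\le RN}\Big[\frac{(m_b-\mu_b)^2}{Nm_b}+\frac{m_b}{N^2}\sum_{1\le r\le\delta N}\big(\bar\mu_{[b-r,b-1]}^2+\bar\mu_{[b+1,b+r]}^2\big)\Big]\le\varepsilon. \tag{1.2}$$

Our only growth assumption on the initial data is

$$\lim_{A\to\infty}\limsup_{N\to\infty}P\big(u_0(y)>A(1+|y|)\text{ for some }y\big)=0. \tag{G}$$

**Theorem 1.** *Let the environment be $\kappa$-admissible. Suppose that (G) holds and $G_0\Rightarrow f$, where $f\ge0$ is continuous and possibly random. Then $G\Rightarrow\mathcal G[f]$ on $[0,\infty)\times\mathbb R$.*

*The following environments are admissible.*

*(a) Any environment with $\sum_{|x|\le RN}(m_x-1)=o(N)$ for every $R$. Here $\kappa=1$.*

*(b) For $\beta\in(0,1/2]$ and $\lambda>0$, the environment with $a_x=N^{-\beta}$ at multiples of $\lceil N^\beta/\lambda\rceil$ and $a_x=1$ elsewhere. Here $\kappa=1+\lambda$.*

*(c) Almost every environment $m_x=\omega_x\wedge\sqrt N$, where $\omega_x\ge1$ is stationary and ergodic with finite mean. Here $\kappa=E\omega_0$.*

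Near-stationary data satisfy (G), by Kolmogorov's criterion on unit intervals and a union bound. So (a) contains the theorem of [Y1]. It extends that theorem to **every $\beta\in[0,1/2]$** and to **any $o(N^{1-\beta})$ slow bonds**. By (b), this $o$ cannot be replaced by $O$, counting bonds per macroscopic unit length. To my knowledge, these many-bond statements are new even for stationary data.

**Theorem 2.** *Let $H_0(x)=-|x|$. The following limits hold on $(0,\infty)\times\mathbb R$.*

*(i) In every $\kappa$-admissible environment, $G/G_1(0)\Rightarrow(\mathcal Z^{\rm nw}/\mathcal Z^{\rm nw}_1(0))^{1/\kappa}$.*

*(ii) Suppose that $a_x=1$ for $|x|>R_0N$, with $R_0$ fixed, and that $\rho_N:=\sum_x(m_x-1)=o(\sqrt N/\log^3N)$. Then $\tfrac12\sqrt N\,G\Rightarrow\mathcal Z^{\rm nw}$, with $\kappa=1$.*

Part (ii) proves the statement in [Y1, Remark 1.8] for every $\beta<1/2$. At $\beta=1/2$, part (i) gives the limit of all height differences, but I do not determine the overall normalization.

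### 1.4 Method and sources

We first prove the stationary limit directly for the exponential transform. Heights modulo a large integer have an invariant probability measure, so equilibrium estimates can include the exponential weight. Lemma 4 is a weighted version of the second-order Boltzmann–Gibbs principle of [GJ]. Its proof uses a flow, in the spirit of [JM], namely the Pólya urn flow of [LP].

We then condition the stationary data and use monotonicity. This device appears in [Y2, ACH]; see also [P]. To apply it on the whole line we prove an approximate subadditivity, valid in every environment (Lemma 6). Its proof adapts the blocking-measure comparison of [FKS, BS]. The comparison of increments used for the wedge is in the spirit of [QR].

## 2. Preliminaries

The symbols $o_P(1)$ and $O_P(1)$ are uniform on compact sets of $(t,y)$. Letting a parameter tend to its limit *slowly* refers to the usual diagonal argument. We write $\langle v,w\rangle=N^{-1}\sum_xv(x)w(x)$, and test functions on $\mathbb R$ are evaluated at $x/N$.

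**Coupling.** Each site $x$ carries two Poisson clocks:

- at rate $\frac12N^2(a_x+\gamma)$, set $H(x)=\max\{H(x-1),H(x+1)\}-1$;
- at rate $\frac12N^2(a_x-\gamma)$, set $H(x)=\min\{H(x-1),H(x+1)\}+1$.

All profiles use the same clocks. The updates commute with adding constants and preserve the order $H\le H'$. Each update sorts two adjacent spins, so they also preserve the order $\sigma\le\sigma'$.

**Time grid.** With probability tending to one, no site in a given compact macroscopic region rings more than $\log^2N$ times in any interval $[jN^{-2},(j+1)N^{-2}]$. Hence $u$ is within $o_P(1)$ of its values on the grid $N^{-2}\mathbb Z\times N^{-1}\mathbb Z$.

**Sandwich principle.** Suppose $X_N^-\le X_N\le X_N^+$ with probability tending to one, and $X_N^\pm$ have the same continuous limit in law. Then $X_N$ has that limit too. Indeed, any joint limit of $(X_N^-,X_N^+)$ is ordered and has equal marginals, so its components coincide.

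**The limiting equation.** We use the following facts from [AJRS, Section 2]. The solutions of (1.1) can be realized with one noise so that, almost surely:

- they are linear in the initial measure, and strictly positive for $t>0$ when that measure is nonzero;
- if continuous data $z_k\ge0$ converge locally uniformly under a common bound $e^{C(1+|y|)}$, the solutions converge locally uniformly on $[0,\infty)\times\mathbb R$;
- if $z_k$ are probability densities with supports shrinking to $\{0\}$, the solutions converge locally uniformly to $\mathcal Z^{\rm nw}$ on $(0,\infty)\times\mathbb R$;
- $\mathcal Z_t^{\rm nw}\to\delta_0$ vaguely as $t\to0$.

The second fact is stated there for positive data. The nonnegative case follows by adding $1$ and using linearity.

**Admissibility of the examples.** For (a), take $\mu=1$. The first term of (1.2) vanishes in the limit because $(m-1)^2/m\le m-1$. The second is $O(R\delta)$.

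For (b), take $\mu=m$. If $b$ is slow, all the averages in (1.2) are at most $1+\lambda$. Otherwise let $d_b$ be the distance from $b$ to the slow bonds. The averages equal $1$ for $r<d_b$ and are always at most $1+\lambda+N^\beta/r$. The sum over $r$ is therefore at most $C\delta N+CN^{2\beta}/d_b$. The whole expression is at most $C_R(\delta+N^{\beta-1}\log N)$.

For (c), take $\mu_x=\omega_x\wedge K+c_K$ with $c_K=E(\omega_0-K)_+$. The ergodic theorem gives $\mu\rightharpoonup\kappa$. It also gives $m\rightharpoonup\kappa$, since $\omega\wedge K\le m\le\omega$ for large $N$. Moreover $(m_x-\mu_x)^2/m_x\le2(\omega_x-K)_++2c_K^2$. Choose $K$ large and then $\delta$ small.

## 3. Two equilibrium estimates

For an integer $M\ge2$, let $\Omega_M$ be the space of profiles with $H(0)\in2\mathbb Z$, modulo addition of $2M$. Under $\pi_\varrho$, the spins are i.i.d. with mean $\varrho$, and $H(0)$ is uniform and independent of them. Put $\pi=\pi_0$.

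Each $H(x)$ is then uniform and independent of the spins. Consequently

$$\sigma_i\text{ is independent of }(H(x))_{x\ge i},\qquad \sigma_{j+1}\text{ is independent of }(H(x))_{x\le j}. \tag{3.1}$$

Every flip preserves $\pi_\varrho$. So for local $F$ and large $n$,

$$\int LF\,d\pi_\varrho=-\frac{N^2\gamma}2\sum_{|x|\le n}\int(\sigma_x-\sigma_{x+1})F\,d\pi_\varrho=0,$$

because the sum telescopes. Thus $\pi_\varrho$ is invariant, and

$$-\int FLF\,d\pi_\varrho=\frac{N^2}4\sum_xa_x\int(S_xF)^2\,d\pi_\varrho. \tag{3.2}$$

Call $g$ *odd at $b$* if $g(H^b)=-g(H)$. The next lemma is a form of the standard Feynman–Kac bound [KL, Appendix 1].

**Lemma 3.** *Let $g_b(s,H)$ be finitely many local functions on $\Omega_M$, continuous in $s$, with $g_b$ odd at $b$. Put*

$$\Gamma=N^{-2}\sum_bm_bg_b^2,\qquad X=\int_0^t\sum_bg_b(s,H_s)\,ds,\qquad Y=\int_0^t\Gamma(s,H_s)\,ds.$$

*For the process started from $\pi_\varrho$, all $z,y>0$ and all $p\ge1$,*

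$$P(|X|\ge z,\ Y\le y)\le2e^{-z^2/(4y)},\qquad \|X\|_p^2\le C_p\,t\sup_{s\le t}\|\Gamma(s,\cdot)\|_{p+1}.$$

*Proof.* Write $F^b(H)=F(H^b)$. Oddness and Young's inequality give

$$\int g_bF^2=\frac12\int g_b(F-F^b)(F+F^b)\le\frac{N^2a_b}4\int(S_bF)^2+\frac{m_b}{N^2}\int g_b^2F^2 .$$

By (3.2), $L+\lambda\sum_bg_b-\lambda^2\Gamma$ is dissipative in $L^2(\pi_\varrho)$ on local functions, which form a core. The Feynman–Kac formula gives $Ee^{\lambda X-\lambda^2Y}\le1$. This holds first for piecewise constant time dependence, and then in general by approximation. Taking $\lambda=\pm z/(2y)$ proves the first bound.

With $B^2=\|Y\|_{p+1}$, the first bound and Markov's inequality give $P(|X|> zB)\le2e^{-z/4}+z^{-p-1}$. Integrating proves the second. ∎

**Lemma 4.** *Let $w_x$ be a function of $H(x)$ alone, with $|w_x|\le W_x$ for a finitely supported deterministic $W$. For every integer $\ell\ge1$ there is a decomposition*

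$$\sum_xw_x\sigma_x\sigma_{x+1}=\sum_bg_b+Q,$$

*linear in $w$ and with $g_b$ odd at $b$, such that under $\pi$*

$$\|\Gamma\|_p\le\frac{C_p}{N^2}\sum_bm_b\sum_{1\le r<2\ell}\big(\overline W_{[b-r,b-1]}^2+\overline W_{[b+1,b+r]}^2\big),\qquad EQ^2=\frac1{\ell^2}\sum_{\ell<|I|\le2\ell}E\bar w_I^2 .$$

*If $w$ is deterministic, then also $\|Q\|_p\le C_p\|Q\|_2$.*

*Proof.* For $I=[i,j]$ let $\chi_I=\sigma_i\sigma_{j+1}$. Put $A_r(x)=r^{-1}\sum_{I\ni x,\,|I|=r}\chi_I$, so that $A_1(x)=\sigma_x\sigma_{x+1}$. Comparing coefficients gives

$$A_r(x)-A_{r+1}(x)=\sum_{\substack{I=[i,j]\ni x\\|I|=r}}\frac{(j-x+1)(\chi_I-\chi_{[i,j+1]})+(x-i+1)(\chi_I-\chi_{[i-1,j]})}{r(r+1)} .$$

With $\alpha_r=\min\{1,2-r/\ell\}$ we also have

$$A_1-\frac1\ell\sum_{r=\ell+1}^{2\ell}A_r=\sum_{r<2\ell}\alpha_r(A_r-A_{r+1}).$$

Multiply by $w_x$ and sum over $x$. This gives the decomposition with

$$Q=\frac1\ell\sum_{\ell<|I|\le2\ell}\bar w_I\chi_I,\qquad g_b=(\sigma_b-\sigma_{b+1})\sum_{r<2\ell}\alpha_r\big(\sigma_{b-r}V^-_{b,r}-\sigma_{b+r+1}V^+_{b,r}\big),$$

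where $V^\pm_{b,r}=\sum_{k=1}^r\frac{k}{r(r+1)}w_{b\pm k}$.

The sum over $r$ is unchanged by the flip at $b$, so $g_b$ is odd at $b$. By (3.1), each of its two halves is a martingale in $r$. Their increments are bounded by $\overline W_{[b-r,b-1]}$ and $\overline W_{[b+1,b+r]}$ respectively. The Azuma and Minkowski inequalities give the bound on $\Gamma$.

The terms of $Q$ are orthogonal. Indeed, two distinct intervals differ at some endpoint, and by (3.1) the outermost spin on that side is independent of all the other factors. For deterministic $w$, $Q$ is a Rademacher polynomial of degree two, so the last claim is Bonami's inequality. ∎

## 4. The stationary limit

The *stationary process of slope $A$* has $H_0(0)=0$ and i.i.d. spins of mean $A\gamma$.

**Proposition 5.** *In a $\kappa$-admissible environment, the stationary process $u$ of any fixed slope is tight, with continuous limit points. For slope $0$, $G\Rightarrow\mathcal G[e^B]$, where $B$ is a two-sided Brownian motion.*

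We will use the identity

$$\mu_x^2a_x=2\mu_x-m_x+(m_x-\mu_x)^2/m_x. \tag{4.1}$$

In particular, weights satisfying (1.2) obey $N^{-1}\sum_{|x|\le RN}\mu_x^2a_x\le C$.

### Step 1: tightness

Take $\mu,\delta$ from (1.2), with $\varepsilon=1$ and $R$ large, and let $\ell=\lfloor\delta N/2\rfloor$. The generator gives

$$du_t(x/N)=\tfrac12N^{3/2}a_x(\sigma_{x+1}-\sigma_x)\,dt+\big(\tfrac N2\sigma_x\sigma_{x+1}-\tfrac{\kappa^2}{24}\big)dt+d(\text{martingale}).$$

For an interval $I\subset[-(R-2)N,(R-2)N]$, let $X_t=N^{-1}\sum_{x\in I}\mu_xu_t(x/N)$. We estimate the contributions to $X_t-X_0$, uniformly in $I$.

- The first drift is a sum of odd functions, with $\Gamma\le N^{-1}\sum_{x\in I}\mu_x^2a_x\le C$.
- To the quadratic drift apply Lemma 4 with $w_x=\mu_x1_I(x)$. By (1.2) and $\mu\rightharpoonup\kappa$, both $\Gamma$ and $Q$ are bounded in every $L^p(\pi)$. The same holds under $\pi_{A\gamma}$, whose density on $O(N)$ spins is bounded in $L^2(\pi)$.
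- The martingale has jumps at most $2/N$ and predictable bracket at most $Ct$.

Lemma 3 and the Burkholder–Rosenthal inequality give $\|X_t-X_0\|_p\le C_p\sqrt t$ for $N^{-2}\le t\le1$.

At each time the profile is a random walk, so $\|u_t(y)-u_t(y')\|_p\le C_p|y-y'|^{1/2}$ locally. Choose $I\ni x$ of length $\lceil Nt^{1/3}\rceil$, and divide $X$ by $N^{-1}\sum_I\mu_x\ge t^{1/3}$. This gives

$$\|u_{s+t}(x/N)-u_s(x/N)\|_p\le C_pt^{1/6},\qquad N^{-2}\le t\le1,$$

for every $s$, by stationarity. Kolmogorov's criterion on the grid of Section 2 proves tightness.

### Step 2: an exact identity

For $\theta>0$ put $\tau=\tanh(\theta/2)$, $\nu=N^2\gamma\tau$ and $Z_t(x)=e^{\theta H_t(x)+\nu t}$. For any number $\mu_x$,

$$\mu_x(L+\nu)Z(x)=\frac{N^2}2\Big[\Delta Z(x)+e_xS_xZ(x)+\gamma\tanh\theta\;v_x(\sigma_x\sigma_{x+1}+\tau^2)Z(x)\Big], \tag{4.2}$$

where $\Delta$ is the discrete Laplacian and

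$$v_x=\mu_x-\frac{\sinh\theta}\gamma,\qquad e_x=\mu_xa_x-\frac{1+\gamma\mu_x\sinh\theta}{\cosh\theta}.$$

To check this, substitute the values in the following table.

| $(\sigma_x,\sigma_{x+1})$ | $\Delta Z/Z$ | $S_xZ/Z$ | $\sigma_x\sigma_{x+1}+\tau^2$ |
|---|---|---|---|
| equal | $2(\cosh\theta-1)$ | $0$ | $2\cosh\theta/(1+\cosh\theta)$ |
| $(\mp1,\pm1)$ | $2(e^{\pm\theta}-1)$ | $e^{\pm2\theta}-1$ | $-2/(1+\cosh\theta)$ |

For the rest of this section the slope is $0$ and $\theta=\kappa\gamma$. Then $Z_t(x)=G_t(x/N)^\kappa e^{O(t/N)}$.

Fix $T$ and $\phi\in C_c^\infty((-R+2,R-2))$. Take $\mu,\delta$ from (1.2) with a small $\varepsilon$, and again let $\ell=\lfloor\delta N/2\rfloor$. Testing (4.2) against $\phi$ gives

$$\langle Z_t-Z_0,\mu\phi\rangle=\frac12\int_0^t\langle Z_s,N^2\Delta\phi\rangle\,ds+E^1_t+E^2_t+\mathcal M_t, \tag{4.3}$$

where $\mathcal M$ is a martingale and

$$E^1_t=\frac N2\int_0^t\sum_x\phi\,e_xS_xZ\,ds,\qquad E^2_t=\frac{N\gamma\tanh\theta}2\int_0^t\sum_x\phi\,v_x(\sigma_x\sigma_{x+1}+\tau^2)Z\,ds .$$

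The prefactor of $E^2$ tends to $\kappa/2$. The bracket of $\mathcal M$ satisfies

$$\frac{d\langle\mathcal M\rangle_t}{dt}=(1+O(\gamma))\frac{\kappa^2}N\sum_x\mu_x^2a_x\phi^2Z^2\big[1-\sigma_x\sigma_{x+1}+\gamma m_x(\sigma_x-\sigma_{x+1})\big]. \tag{4.4}$$

### Step 3: reduction to $\Omega_M$

Let $\Lambda_K$ be the event that $|\log Z_t(x)|\le K$ for all $t\le T$ and $|x|\le RN$. By Step 1, its probability is close to one for large $K$, uniformly in large $N$.

Let $M=\lceil(K+3)/\theta\rceil$. Choose a smooth $F$ supported in $(-K-3,K+3)$ and equal to $e^z$ on $[-K-2,K+2]$. Extend it with period $2M\theta$. Then $\tilde Z_t(x)=F(\theta H(x)+\nu t)$ is a function on $\Omega_M$, with $|\tilde Z|\le C_K$ and $|S_x\tilde Z(x)|\le C_K\gamma$.

The process started from $\pi$ is $H_t+U$, where $U$ is independent and uniform on $\{0,2,\dots,2M-2\}$. We have $P(\theta U\le1)\ge1/(2K+8)$. On $\Lambda_K\cap\{\theta U\le1\}$, both $\tilde Z=e^{\theta U}Z$ and $S_x\tilde Z=e^{\theta U}S_xZ$ hold in the region considered.

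Each error $\mathcal E$ below is homogeneous of degree one or two in $Z$. Therefore

$$P(|\mathcal E[Z]|>\eta,\ \Lambda_K)\le(2K+8)\,P_\pi(|\mathcal E[\tilde Z]|>\eta).$$

It thus suffices to estimate the errors with $\tilde Z$ in place of $Z$, under $\pi$, for fixed $K$.

### Step 4: the errors vanish

We let $N\to\infty$ and then $\varepsilon\to0$.

*The term $E^1$.* Its $x$-th summand is odd at $x$. Since $e_x=\mu_xa_x-1+O(\gamma)$,

$$\Gamma\le\frac{C_K}N\sum_{|x|\le RN}m_xe_x^2\le C_K\varepsilon+o(1).$$

Lemma 3 shows that $E^1_t$ vanishes in probability.

*The term $E^2$.* Since $\mu\rightharpoonup\kappa$, we have $N^{-1}\sum_{x\in J}v_x\to0$ uniformly over intervals $J\subset[-RN,RN]$. Also $|v_x|\le C\mu_x$.

Put $w_x=v_x\phi(x/N)\tilde Z_s(x)$, and split an interval $J$ into blocks of length at most $\eta N$. On each block, $\phi\tilde Z_s$ differs from its value at the left endpoint by at most $C_K\sqrt\eta$ in $L^2(\pi)$. Letting $N\to\infty$ and then $\eta\to0$ gives

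$$\sup_{s\le T}\sup_J\Big\|N^{-1}\sum_{x\in J}w_x\Big\|_2\to0. \tag{4.5}$$

As $\tau^2=O(1/N)$, this disposes of the $\tau^2$ term. Apply Lemma 4 to the rest. By (1.2), $\limsup_N\|\Gamma\|_2\le C_K\varepsilon$. By (4.5), $EQ^2\to0$, since only $O(N^2)$ intervals contribute and each has length of order $N$. So $E^2_t$ vanishes in probability by Lemma 3.

*The spin terms in (4.4).* Let $\Psi$ be $\tilde Z(x)^2$ or $\sigma_x\tilde Z(x)^2$. Then

$$\Psi\sigma_{x+1}=\frac\Psi N\sum_{k=1}^N\sigma_{x+k}+\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)\Psi\,(\sigma_{x+k}-\sigma_{x+k+1}).$$

The first term is $O(N^{-1/2})$ in $L^2$. The $k$-th term of the last sum is odd at $x+k$, and $m\le\sqrt N$ gives $\Gamma\le C_KN^{-1/2}$. So the time integral of $\Psi\sigma_{x+1}$ is $O(N^{-1/4})$ in $L^1$, uniformly in $x$. The mirror argument treats $\sigma_x\tilde Z(x)^2$.

Since $\gamma m_x\le1$ and $N^{-1}\sum\mu_x^2a_x\phi^2\le C$, all the spin terms vanish. By (4.1), we may replace $\mu_x^2a_x$ by $\kappa$ in the remaining term.

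### Step 5: identification

Let $\varepsilon\to0$ slowly, and let $\mathcal Z$ be a subsequential limit of $G^\kappa$. Until $|\log Z|$ exceeds $K$ on $[-RN,RN]$, the martingale $\mathcal M$ has jumps at most $C_K/N$ and a $C_K$-Lipschitz bracket. So these martingales are tight with continuous limits, and their stopped versions are bounded in every $L^p$.

Passing to the limit in (4.3) and (4.4), we find that for every $\phi\in C_c^\infty$,

$$\int(\mathcal Z_t-\mathcal Z_0)\phi\,dy-\frac1{2\kappa}\int_0^t\!\!\int\mathcal Z_s\phi''\,dy\,ds$$

is a continuous local martingale in the filtration of $\mathcal Z$, with bracket $\kappa\int_0^t\!\int\mathcal Z_s^2\phi^2\,dy\,ds$.

Step 1 gives $\mathcal Z>0$. Dividing the associated martingale measure by $\sqrt\kappa\,\mathcal Z$ produces a white noise, independent of $\mathcal Z_0=e^{\kappa B}$, for which $\mathcal Z$ solves (1.1) weakly.

Let $T_K=\inf\{t:\mathcal Z_t(0)\ge K\}$, where $K>1$. For each $t$, the ratio $\mathcal Z_t/\mathcal Z_t(0)$ has the law of $e^{\kappa B}$. Hence

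$$E[\mathcal Z_t(y)^2;\ t\le T_K]\le K^2e^{2\kappa^2|y|}.$$

This bound allows heat kernels as test functions, so $\mathcal Z$ satisfies the mild equation up to time $T_K$.

Let $\mathcal Z'$ be the usual mild solution with the same noise and data. The function

$$d(t)=\sup_ye^{-2\kappa^2|y|}E[(\mathcal Z_t(y)-\mathcal Z'_t(y))^2;\ t\le T_K]$$

is locally bounded. By Itô's isometry, $d(t)\le C\int_0^t(t-s)^{-1/2}d(s)\,ds$, so $d=0$. Letting $K\to\infty$ proves Proposition 5. ∎

## 5. Cutting a profile

For an integer interval $J$, possibly unbounded, let $H_0^J$ be the smallest profile that agrees with $H_0$ on $J$. Outside $J$ it decreases at unit slope. We call it $H_0$ *cut to $J$*, and denote its evolution by $H^J$ and $G^J$.

**Lemma 6.** *For each compact $\mathcal K\subset[0,\infty)\times\mathbb R$ there is a sequence $\epsilon_N\to0$ with the following property. For every environment, every $H_0$ and every $z\in\mathbb Z$, with probability at least $1-\epsilon_N$,*

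$$G\le(1+\epsilon_N)\big(G^{(-\infty,z]}+G^{[z,\infty)}\big)\quad\text{on }\mathcal K.$$

*Proof.* Write $H^-=H^{(-\infty,z]}$ and $H^+=H^{[z,\infty)}$. Then $\sigma^-\le\sigma\le\sigma^+$ at all times.

The function $D_t=(H_t^+-H_t^-)/2$ is integer valued, with increments in $\{0,1\}$. The function $(H_t-H_t^-)/2$ is constant on its level sets. We may therefore write

$$\tfrac12\big(H_t(x)-H_t^-(x)\big)=h_t(D_t(x)),$$

where $h_t$ has increments in $\{0,1\}$ and $h_0(k)=k_+$. Set $h_t(k)=k_+$ outside the range of $D_t$. That range does not change in time.

*The dynamics of $h$.* Call a site $x$ *free* if $D(x+1)-D(x-1)=2$. A ring at a non-free site does not change $h$, because before and after the ring $D(x)$ equals $D(x-1)$ or $D(x+1)$.

At a free site, $H^+$ has slope $+1$ on both sides and $H^-$ has slope $-1$ on both sides, so neither moves. With $k=D(x)$, a down ring and an up ring act respectively by

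$$h(k)\mapsto\max\{h(k-1),h(k+1)-1\},\qquad h(k)\mapsto\min\{h(k-1)+1,h(k+1)\}. \tag{5.1}$$

Use one family of clocks at non-free sites and an independent family at free sites. This does not change the joint law of the three processes. Condition on the first family, which determines $H^\pm$.

Then $h$ evolves by (5.1), driven by independent inhomogeneous Poisson clocks with bounded rates $r_k^\downarrow(t)$ and $r_k^\uparrow(t)$. Both rates vanish when no free site has label $k$. Since $a_x\le1$,

$$r_k^\downarrow\ge\frac{1+\gamma}{1-\gamma}\,r_k^\uparrow\ge q\,r_k^\uparrow,\qquad q:=e^{2\gamma}.$$

*A stationary upper bound.* Let $\hat h$ use the same up rings, and the down rings thinned to rate $qr_k^\uparrow$. Start it from $\hat h_0(k)=\sum_{j\le k}n_j$. Here the $n_j$ are independent Bernoulli variables with means $q^j/(1+q^j)$, independent of the clocks.

This product measure satisfies detailed balance for each pair of moves in (5.1). Hence $\hat h_t$ has the same law for all $t$.

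By symmetry, $\sum_{j\le0}n_j\ge\sum_{j\ge1}(1-n_j)$ with probability at least $1/2$. On that event $\hat h_0\ge h_0$, and so $\hat h_t\ge h_t$ for all $t$ by monotonicity. The event is independent of $h$. Thus the conditional upper tail of $h_t(k)$ is at most twice that of $\hat h_0(k)$.

Comparison with an integral gives $E\hat h_0(k)\le1+\log_q(1+q^k)$. Also $\operatorname{Var}\hat h_0(k)\le\sum_jq^{-|j|}\le C\sqrt N$. Bernstein's inequality gives, conditionally on the first family of clocks,

$$P\big(h_t(k)>\log_q(1+q^k)+1+N^{1/3}\big)\le2e^{-cN^{1/6}}.$$

Take $k=D_t(x)$, so that $q^{h_t(k)}=G/G^-$ and $q^k=G^+/G^-$. Outside this exceptional event, $G\le e^{CN^{-1/6}}(G^-+G^+)$ at $(t,x/N)$. A union bound over the grid of Section 2 finishes the proof. ∎

Applying the lemma twice, we get that with probability tending to one,

$$G^{[z,z']}\le G\le(1+o(1))\big(G^{[z,z']}+G^{(-\infty,z]}+G^{[z',\infty)}\big)\quad\text{on }\mathcal K. \tag{5.2}$$

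**Lemma 7.** *In an admissible environment, (G) implies $G=O_P(1)$. It also implies $G-G^{[-R_NN,R_NN]}=o_P(1)$ for any integers $R_N\to\infty$.*

*Proof.* We may assume $u_0(y)\le A(1+|y|)$ with $A$ fixed. Let $u^\sharp$ be the stationary process of slope $A+2$. Then $u_0^\sharp(y)\ge(A+1)y-\Xi$ for all $y\ge0$, where $\Xi$ is tight.

For an integer $R\ge0$, this gives $u_0\le u_0^\sharp+A+\Xi-R$ on $[R,\infty)$. The cut profile is minimal and the dynamics are monotone, so

$$G^{[RN,\infty)}\le e^{A+\Xi-R}G^\sharp .$$

Proposition 5 gives $G^\sharp=O_P(1)$. The left half-line is treated in the same way. Lemma 6 with $z=0$ proves the first claim, and (5.2) proves the second. ∎

## 6. Proof of Theorem 1

By Skorokhod representation along subsequences, we may assume that $H_0$ is deterministic, that $G_0\to f$ locally uniformly, and that $u_0(y)\le A(1+|y|)$.

**Case 1: $f>0$.** Let $u^k$ be the stationary process of slope $0$, shifted by $\log f(0)$ and conditioned on

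$$\sup_{|y|\le k}|u^k_0(y)-\log f(y)|<\eta_k .$$

Choose $\eta_k\in(0,1/k)$ so that the boundary of this event has Wiener measure zero. The event itself has positive Wiener measure. By Proposition 5, $G^k\Rightarrow\mathcal G[f_k]$, where $f_k$ is the correspondingly conditioned $f(0)e^B$.

The increments outside $[-k,k]$ are not conditioned. Hence $u_0^k(y)\le(A+1)(1+|y|)+\Xi$, with $\Xi$ tight uniformly in $k$ and $N$. Continuity in the initial data gives $\mathcal G[f_k]\Rightarrow\mathcal G[f]$.

Let $k\to\infty$ slowly with $N$. Then $G^k\Rightarrow\mathcal G[f]$, condition (G) holds for $u^k$, and $\sup_{|y|\le k}|u_0-u_0^k|\to0$.

Cut both initial profiles to $[-kN,kN]$. The rescaled cut profiles are uniformly $o(1)$ apart on all of $\mathbb R$, and they remain so by monotonicity. Lemma 7, applied to both processes, gives $G-G^k=o_P(1)$. This proves Case 1.

**Case 2: $f\ge0$.** We construct upper and lower bounds that both converge to $\mathcal G[f]$.

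*Upper bound.* Take the maximum of $H_0$ and a zigzag profile at height $\gamma^{-1}\log\eta+O(1)$ that differs from $H_0$ by even integers. By Case 1, its transform converges to $\mathcal G[f\vee\eta]$. Letting $\eta\to0$ slowly gives the upper bound. This settles $f\equiv0$, so assume $f\not\equiv0$.

*Local lower bounds.* Let $\varphi\ge0$ be continuous and supported in a compact interval $J$ on which $\varphi<f$. Choose profiles whose transforms converge uniformly to $\varphi+\eta$.

For small $\eta$ and large $N$, their cuts to $NJ$ lie below $H_0$. The two outer pieces in (5.2) have initial transforms at most $2\eta$. By monotonicity and Lemma 7, their later transforms are $\eta\,O_P(1)$. Let $\eta\to0$ slowly and use Case 1. We obtain processes $G^\varphi$ with

$$G\ge G^\varphi-o_P(1),\qquad G^\varphi\Rightarrow\mathcal G[\varphi]. \tag{6.1}$$

*Restarting.* Fix $k$. Choose finitely many such functions $\varphi_i$, not all zero, with $\max_i\varphi_i\ge f-1/k$ on $[-k,k]$. Use (6.1), continuity at time zero, and strict positivity. These give $t_k,\eta_k\in(0,1/k)$ such that, for large $N$ and with probability at least $1-1/k$,

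$$G_t\ge f-2/k\ \text{ for all }t\le t_k,\qquad G_{t_k}\ge2\eta_k,\qquad\text{on }[-k,k].$$

Put $f_k=(f-3/k)\vee\eta_k$. On the event above, $G_{t_k}\ge f_k+\eta_k$ on $[-k,k]$.

Choose deterministic profiles whose transforms converge to $f_k$ and obey the growth bound with constant $A+1$. Cut them to $[-kN,kN]$ and start them at time $t_k$. On the same event, the resulting process stays below $G$. Extend it to $t<t_k$ by the value $f-2/k$.

If $k\to\infty$ slowly, this lower bound converges to $\mathcal G[f]$, by Case 1 and Lemma 7. The sandwich principle completes the proof. ∎

## 7. Proof of Theorem 2

### Part (i)

Choose continuous functions $\varphi_j^\pm\ge0$ with $\int(\varphi_j^\pm)^\kappa=1$. Let $\varphi_j^+$ be supported in $[0,1/j]$ and $\varphi_j^-$ in $[-1/j,0]$. Choose profiles $H_0^\pm$, cut to the corresponding lattice intervals, whose transforms converge uniformly to $\varphi_j^\pm$.

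Then $\sigma^+_x=1$ for $x\le0$ and $\sigma^-_x=-1$ for $x\ge1$. So the wedge satisfies $\sigma^-\le\sigma\le\sigma^+$ initially, and hence at all times.

Fix $t_0\in(0,1)$. The ratio $G_{t_0}(y)/G_{t_0}(0)$ lies between the corresponding ratios for $G^-$ and $G^+$. Apply Theorem 1, let $j\to\infty$ slowly, and use the sandwich principle on each half-line. This gives

$$G_{t_0}/G_{t_0}(0)\Rightarrow\big(\mathcal Z^{\rm nw}_{t_0}/\mathcal Z^{\rm nw}_{t_0}(0)\big)^{1/\kappa}.$$

This ratio also satisfies (G). To see this, use the same comparison with $j=1$. The functions $u_0^\pm$ lie below a stationary profile of slope $0$ plus a tight constant. Hence $u^\pm_{t_0}(y)\le|y|+\Xi$ for all $y$, with $\Xi$ tight. Moreover $u_{t_0}^\pm(0)$ is tight, by Theorem 1 and strict positivity.

Now apply Theorem 1 from time $t_0$, using the Markov property and the linearity of (1.1). Since $t_0$ is arbitrary, (i) follows.

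### Part (ii)

Here the environment is $1$-admissible. Fix $\phi\in C_c^\infty$ with $\phi\ge0$ and $\phi(0)=1$. By (i), for each $t>0$,

$$G/\langle G_t,\phi\rangle\Rightarrow\mathcal Z^{\rm nw}\Big/\int\mathcal Z^{\rm nw}_t\phi\,dy,$$

and the last integral tends to $1$ as $t\to0$. It therefore suffices to prove

$$\tfrac12\sqrt N\,\langle G_t,\phi\rangle\to1\quad\text{in probability, as }N\to\infty\text{ and then }t\to0. \tag{7.1}$$

**Step 1: data of small entropy.** Let $n=\lceil10\sqrt N\log N\rceil$. Condition a two-sided simple random walk to equal $-|x|$ for $|x|\le n$ and to stay at most $-n$ for $n\le|x|\le N^3$. By the reflection principle, this event has probability at least $c\,4^{-n}N^{-3}$. Let $\hat H_0$ be the conditioned walk, cut to $[-N^3,N^3]$.

Cutting $\hat H_0$ to $[-n,n]$ gives the wedge. The two outer pieces have initial transforms at most $N^{-10}$. So (5.2) and Lemma 7 give

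$$G\le\hat G\le(1+o(1))G+O_P(N^{-10}),\qquad \hat G=O_P(1).$$

Now take $\tanh\theta=\gamma$, keep $\nu=N^2\gamma\tanh(\theta/2)$, and set $Z_t(x)=\frac12\sqrt N\,e^{\theta\hat H_t(x)+\nu t}$. Then

$$Z=\tfrac12\sqrt N\,\hat G^{\theta/\gamma}e^{O(t/N)}=\tfrac12\sqrt N\,\hat G+o_P(1).$$

So it is enough to prove that $\langle Z_t,\phi\rangle\to1$ in the sense of (7.1). Note that $Z_0$ differs from $\frac12\sqrt Ne^{-\theta|x|}$ by a function of total mass $O(N^{-7})$. In particular, $N^{-1}\sum_xZ_0(x)\delta_{x/N}\to\delta_0$ weakly.

**Step 2: the defect term.** With $\mu_x=\cosh\theta$, identity (4.2) becomes

$$(L+\nu)Z(x)=\frac{N^2}{2\cosh\theta}\Delta Z(x)+\frac{N^2}2(a_x-1)S_xZ(x).$$

Let $P_t$ be the semigroup generated by the first operator on the right. Its kernel satisfies $Np_t(x)\le C(t+N^{-2})^{-1/2}$.

Fix $t\le1$ and a finitely supported $\psi$ with $0\le\psi\le N$. Put $\psi_s=P_{t-s}\psi$. Then

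$$\langle Z_t,\psi\rangle=\langle Z_0,P_t\psi\rangle+\mathcal M_t+X,\qquad X=\int_0^t\sum_x\frac N2(a_x-1)\psi_s(x)S_xZ_s(x)\,ds.$$

Here $\mathcal M$ is a martingale on $[0,t]$ with $d\langle\mathcal M\rangle_s\le C\langle Z_s^2,\psi_s^2\rangle\,ds$. The summands of $X$ are odd, and the associated quantity in Lemma 3 satisfies

$$Y\le\frac CN\int_0^t\sum_x(m_x-1)\psi_s(x)^2Z_s(x)^2\,ds.$$

Apply Lemma 3 on $\Omega_M$ with $M=N^4$, reading each height in $(-M,M]$. There $Y\le e^{N^4}$ deterministically for large $N$. A union bound over $y=2^jN^{-20}$, with $z^2=12ny$, gives

$$P_\pi\big(X^2\ge24n(Y+N^{-20})\big)\le CN^4e^{-3n}.$$

The conditioned walk has density at most $CN^74^n$ with respect to $\pi$. Two further events must be excluded to transfer this bound to $\hat H$:

- The cut at $\pm N^3$ influences a slow bond before time $1$. This requires a time-ordered chain of at least $N^3/2$ rings.
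- A height at a slow bond wraps around modulo $2M$. This requires at least $N^3$ rings at that site.

Each site rings at rate at most $N^2$, so both events have probability at most $e^{-N^2}$. Hence, for the process $\hat H$ and large $N$,

$$P\big(X^2\ge24n(Y+N^{-20})\big)\le e^{-n}. \tag{7.2}$$

**Step 3: second moments.** Let $\zeta$ be the first time at which $\max_{|x|\le R_0N}Z_s(x)>N$. Since $\hat G=O_P(1)$, we have $P(\zeta\le1)\to0$. Put

$$\Phi_s(x)=E[Z_s(x)^2;\ s<\zeta],\qquad\Phi_s^*=\sup_x\Phi_s(x).$$

For fixed $N$, $\Phi^*$ is bounded on $[0,1]$, because ring counts have exponential moments.

On $\{t<\zeta\}$, $|X|$ is bounded by a power of $N$. Use (7.2) for $X$ and stop $\mathcal M$ at $\zeta$. This gives

$$E\big[(\langle Z_t,\psi\rangle-\langle Z_0,P_t\psi\rangle)^2;\ t<\zeta\big]\le C\int_0^t\langle\Phi_s,\psi_s^2\rangle\,ds+\alpha_N\int_0^t\|\psi_s\|_\infty^2\Phi_s^*\,ds+N^{-10}, \tag{7.3}$$

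where $\alpha_N=Cn\rho_N/N=o(\log^{-2}N)$.

Take $\psi=N1_{\{x\}}$ and write $z_0=EZ_0$. The kernel bound gives

$$\Phi_t\le C(t+N^{-2})^{-1/2}P_tz_0+C\int_0^t(t-s)^{-1/2}P_{t-s}\Phi_s\,ds+r(t),$$

where

$$r(t)=C\alpha_N\int_0^t\frac{\Phi_s^*}{t-s+N^{-2}}\,ds+2N^{-10}.$$

On $[0,1]$, the convolution powers of $Ct^{-1/2}$ sum to at most $C't^{-1/2}$. Iterating and using the semigroup property therefore gives

$$\Phi_t\le C(t+N^{-2})^{-1/2}P_tz_0+\tilde r(t),\qquad\tilde r(t)=r(t)+C\int_0^t(t-s)^{-1/2}r(s)\,ds. \tag{7.4}$$

Since $P_tz_0\le C(t+N^{-2})^{-1/2}$, Fubini's theorem yields

$$\int_0^1\Phi^*\le C\log N+\int_0^1\tilde r,\qquad\int_0^1\tilde r\le C\alpha_N\log N\int_0^1\Phi^*+CN^{-10}.$$

As $\alpha_N\log^2N\to0$, it follows that $\int_0^1\Phi^*\le C\log N$ and $\int_0^1\tilde r\to0$.

Finally take $\psi=\phi(\cdot/N)$ in (7.3). By (7.4), $\langle\Phi_s,\psi_s^2\rangle\le Cs^{-1/2}+C\tilde r(s)$. So the right side of (7.3) is at most $C\sqrt t+o(1)$. Moreover $\langle Z_0,P_t\phi\rangle\to1$ as $N\to\infty$ and then $t\to0$. This proves (7.1). ∎

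## References

- [ACH] A. Aggarwal, I. Corwin, M. Hegde, *KPZ fixed point convergence of the ASEP and stochastic six-vertex models*, arXiv:2412.18117.
- [ACQ] G. Amir, I. Corwin, J. Quastel, *Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions*, Comm. Pure Appl. Math. 64 (2011).
- [AJRS] T. Alberts, C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *The Green's function of the parabolic Anderson model and the continuum directed polymer*, arXiv:2208.11255.
- [BG] L. Bertini, G. Giacomin, *Stochastic Burgers and KPZ equations from particle systems*, Comm. Math. Phys. 183 (1997).
- [BS] M. Balázs, T. Seppäläinen, *Fluctuation bounds for the asymmetric simple exclusion process*, ALEA 6 (2009).
- [CT] I. Corwin, L.-C. Tsai, *SPDE limit of weakly inhomogeneous ASEP*, Electron. J. Probab. 25 (2020), no. 156.
- [FGS] T. Franco, P. Gonçalves, M. Simon, *Crossover to the stochastic Burgers equation for the WASEP with a slow bond*, arXiv:1506.06560.
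- [FKS] P. A. Ferrari, C. Kipnis, E. Saada, *Microscopic structure of travelling waves in the asymmetric simple exclusion process*, Ann. Probab. 19 (1991).
- [GJ] P. Gonçalves, M. Jara, *Nonlinear fluctuations of weakly asymmetric interacting particle systems*, Arch. Ration. Mech. Anal. 212 (2014).
- [GP] M. Gubinelli, N. Perkowski, *Energy solutions of KPZ are unique*, J. Amer. Math. Soc. 31 (2018).
- [JM] M. Jara, O. Menezes, *Non-equilibrium fluctuations of interacting particle systems*, arXiv:1810.09526.
- [KL] C. Kipnis, C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.
- [LP] D. Levin, Y. Peres, *Pólya's theorem on random walks via Pólya's urn*, Amer. Math. Monthly 117 (2010).
- [P] S. Parekh, *Convergence of ASEP to KPZ with basic coupling of the dynamics*, arXiv:2106.07727.
- [QR] J. Quastel, D. Remenik, *Local Brownian property of the narrow wedge solution of the KPZ equation*, arXiv:1105.0952.
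- [Y1] K. Yang, *Non-stationary KPZ equation from ASEP with slow bonds*, arXiv:2102.02213.
- [Y2] K. Yang, *Hairer–Quastel universality in non-stationarity via energy solution theory*, Electron. J. Probab. 28 (2023).
- [Y3] K. Yang, *KPZ equation from ASEP plus general speed-change drift*, arXiv:2409.10513.
- [Y4] K. Yang, *KPZ equation from open ASEP with general boundary asymmetry*, arXiv:2507.11537.
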